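\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hh}{\hat h}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ga}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{D}[thm]{Definition}

\title[Torsion anomalous varieties of relative codimension one]{A short proof of the bounds for torsion anomalous varieties of relative codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
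Let $V$ be a weak-transverse subvariety of a power of an elliptic curve with CM. Checcoli, Veneziano and Viada proved that $V$ has only finitely many maximal torsion anomalous subvarieties of relative codimension one, and bounded their heights and degrees. Their proof rests on the relative Lehmer bound for CM abelian varieties, on a sharp effective Bogomolov bound and on the Manin-Mumford Conjecture. We give a shorter proof which quotes none of these results. The two lower bounds that we need are derived from a single inequality for local heights on the elliptic curve. Our estimates imply the original ones, and those for the height and the degree no longer involve the field of definition of $V$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are taken over $\Qb$. We fix an elliptic curve $E$ with CM, together with a number field $k$ over which it is defined, and we write $k_\tor$ for the field generated over $k$ by its torsion points. An irreducible subvariety of $E^N$ is a \emph{translate} if it is a coset of a proper abelian subvariety, and a \emph{torsion variety} if this coset contains a torsion point. In particular, points are translates. An irreducible variety $V\subsetneq E^N$ is \emph{weak-transverse} if no torsion variety contains it.

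The following notion goes back to Bombieri, Masser and Zannier \cite{BMZ07}. We use the version of \cite{CVV}, which admits points.

\begin{D}
An irreducible variety $Y$ is \emph{$V$-torsion anomalous} if it is a component of $V\cap(B+\zeta)$ for a torsion variety $B+\zeta$ such that
\[\codim Y<\codim V+\codim B.\]
Such a $B+\zeta$ of least dimension is \emph{minimal} for $Y$, and $\dim B-\dim Y$ is then the \emph{relative codimension} of $Y$. We call $Y$ \emph{maximal} if no $V$-torsion anomalous variety of larger dimension contains it.
\end{D}

The Torsion Anomalous Conjecture predicts that the maximal $V$-torsion anomalous varieties are finite in number. Checcoli, Veneziano and Viada proved this effectively in relative codimension one. To state their result, let $h$ be the normalized height, which on points is the N\'eron-Tate height $\hh$, and put
\[\|X\|=h(X)+\deg X.\]
The constants implied by $\ll$ depend only on $E/k$ and $N$. Those implied by $\ll_\eta$ may also depend on $\eta$.

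\begin{thm}[\cite{CVV}, main theorem]\label{original}
Let $V\subsetneq E^N$ be weak-transverse of dimension $d$, and put $e_V=[k_\tor(V):k_\tor]$. There are only finitely many maximal $V$-torsion anomalous varieties $Y$ of relative codimension one. For every $\eta>0$ they satisfy the following bounds.
\begin{enumerate}
\item If $Y$ is not a translate, then
\[h(Y)\ll_\eta\|V\|^{\frac{N-1}{N-d-1}+\eta},\qquad \deg Y\ll_\eta\deg V\,\|V\|^{\frac{d}{N-d-1}+\eta}.\]
\item If $Y$ is a translate of positive dimension, then
\[h(Y)\ll_\eta\|V\|^{\frac{N-2}{N-d-1}+\eta}e_V^{\frac{d-1}{N-d-1}+\eta},\qquad \deg Y\ll_\eta\deg V\,(\|V\|e_V)^{\frac{d-1}{N-d-1}+\eta}.\]
\item If $Y$ is a point, then
\begin{align*}
\hh(Y)&\ll_\eta\|V\|^{\frac{N-1}{N-d-1}+\eta}e_V^{\frac{d}{N-d-1}+\eta},\\
[\Q(Y):\Q]&\ll_\eta([k(V):k]\deg V)^{\frac{N-1}{N-d-1}+\eta}(\|V\|e_V)^{\frac{d(N-1)}{(N-d-1)^2}+\eta}.
\end{align*}
\end{enumerate}
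\end{thm}

The purpose of this article is to give a simpler proof. It yields the following sharper statement, again with effective constants.

\begin{thm}\label{main}
Let $V\subsetneq E^N$ be weak-transverse. There are only finitely many maximal $V$-torsion anomalous varieties $Y$ of relative codimension one. For such a $Y$ put
\[\alpha=\frac{\dim V-\dim Y}{\codim V-1}.\]
Then the following hold for every $\eta>0$.
\begin{enumerate}
\item If $Y$ is not a translate, then
\[\|Y\|\ll_\eta\|V\|^{1+\alpha+\eta},\qquad\deg Y\ll_\eta\deg V\,\|V\|^{\alpha+\eta}.\]
\item If $Y$ is a translate, possibly a point, then
\[\|Y\|\ll\|V\|(\deg V)^{\alpha},\qquad\deg Y\ll(\deg V)^{1+\alpha}.\]
\item In both cases
\[[k(Y):\Q]\ll_\eta([k(V):k]\deg V)^{1+\alpha+\eta}\,\|V\|^{\alpha(1+\alpha)+\eta}.\]
\end{enumerate}
\end{thm}

Theorem~\ref{original} follows at once, because $\deg V\le\|V\|$, $e_V\ge1$ and
\[\alpha=\frac{d-\dim Y}{N-d-1},\qquad 1+\alpha=\frac{N-1-\dim Y}{N-d-1}.\]
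Parts (1), (2) and (3) of Theorem~\ref{main} are proved in Sections~\ref{secnontrans}, \ref{sectrans} and~\ref{secfields} respectively.

\medskip

The proof in \cite{CVV} uses three deep results. The first is Carrizosa's relative Lehmer bound \cite{Car}. The second is Galateau's effective Bogomolov bound \cite{Gal}, in the sharper form of \cite{CVVsharp}. The third is the Manin-Mumford Conjecture. The extension to CM abelian varieties by Checcoli and Viada \cite{CV} uses the same three.

Later, the heights of points \cite{CVVexpl} and, for $\codim V=2$, of translates \cite{HV} were bounded without a Lehmer estimate and without CM, but with larger exponents. In these articles finiteness comes from a non-density theorem of Viada, and for non-translates \cite{HV} refers back to \cite{CVV}. A recent preprint \cite{OAI} announces the whole conjecture for abelian varieties, by a much longer argument that gives no bounds of the above kind. An effective Zilber-Pink theorem has also been announced \cite{OAI2}; we have not seen its text.

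\medskip

We keep from \cite{CVV} the plan of cutting $Y$ out of $V$ by equations of small degree, using Minkowski's theorem, Zhang's inequality and the Arithmetic B\'ezout theorem. Apart from these we quote only standard facts, mostly about a single elliptic curve. There are three simplifications.

First, points and translates are treated together, by applying Minkowski's theorem to one hermitian form which measures both degree and height. No Lehmer estimate enters part (2). This refines the approximation method of Habegger \cite{Hab}, which is also the method of \cite{CVVexpl} and \cite{HV}.

Second, finiteness follows in all cases from one count of conjugates, of the kind used for points in \cite{BMZ99}, \cite{Via} and \cite{CVV}. This replaces the Manin-Mumford Conjecture.

Third, the two lower bounds that remain are special enough to have short proofs, which we include. The Bogomolov estimate is needed only for a divisor, and a divisor can be sliced into finite subsets of $E$. The Lehmer estimate is needed only on $E$, and it may lose a small power of the absolute degree, so ramified primes can be discarded. Both then follow from one principle: finite subsets of $E$ which satisfy many congruences cannot all have small height.

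These two estimates are known: they follow from \cite{CVVsharp} and from Ratazzi's theorem \cite{Rat}. Several ideas in our proofs of them are also borrowed. The principle just stated rests on a lemma of Elkies (\cite{LangAr}, Chapter~VI), applied to the Lehmer problem by Hindry and Silverman \cite{HS90}. Translating by torsion points which reduce to zero is the idea of Amoroso and David \cite{AD}, carried to abelian varieties in \cite{Gal}. Our Lehmer estimate follows the method of Dobrowolski \cite{Dob} and Laurent \cite{Lau}, in a form close to Winckler's proof by arithmetic intersections \cite{Win}, with the twist by a Frobenius automorphism used in \cite{AZ} and \cite{Rat}.

\section{Torsion anomalous varieties: preliminary results}\label{secprelim}

\subsection{The equations of a subvariety}
Let $R=\End(E)\subseteq\C$. We identify $\Hom(E^N,E)$ with $R^N\subseteq\C^N$. Ranks and linear independence are understood over $R$. To an irreducible $Y\subseteq E^N$ we attach three modules
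\[\Lambda(Y)\supseteq\Lambda_\tor(Y)\supseteq\Lambda_0(Y).\]
They consist of the $\varphi\in R^N$ for which $\varphi(Y)$ is respectively a point, a torsion point, and the origin. The last two have the same rank. If $Y$ is a coset of an abelian subvariety $H$, then $\Lambda(Y)=\Lambda(H)$ has rank $\codim H$.

Suppose that $V$ and $Y$ are as in Theorem~\ref{main}, and let $B+\zeta$ be minimal for $Y$. We shall always write
\[r=\codim B,\qquad s=\dim V-\dim Y,\qquad\theta=s/r.\]
We have $s\ge1$ because $V$ is weak-transverse, and $s<r$ because $Y$ is torsion anomalous. Since $r-s=\codim V-1$,
\begin{equation}\label{theta}
0<\theta<1,\qquad\frac{\theta}{1-\theta}=\alpha,\qquad\frac1{1-\theta}=1+\alpha.
\end{equation}
Moreover $\Lambda_\tor(Y)=\Lambda(B)$, a module of rank $r$. Indeed, if some $\varphi\in\Lambda_\tor(Y)$ did not vanish on $B$, then $Y$ would be a component of $(B+\zeta)\cap\varphi^{-1}(\varphi(Y))$. It would then be a torsion variety, and its relative codimension would be zero.

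\subsection{Maximality}
The maximality of $Y$ is used only through the next lemma.

\begin{lem}\label{component}
Let $\varphi_1,\dots,\varphi_t\in\Lambda(Y)$ generate a module containing $s$ independent elements of $\Lambda_\tor(Y)$. Then $Y$ is a component of $V\cap\bigcap_i\varphi_i^{-1}(\varphi_i(Y))$.
\end{lem}
\begin{proof}
Let $W$ be a component containing $Y$. The $s$ given elements are constant on $W$ with torsion values, so $W$ lies in a torsion variety $A$ of codimension $s$. If $W\ne Y$, a component of $V\cap A$ containing $W$ has dimension greater than $\dim Y=\dim V-s$. It is therefore torsion anomalous, which contradicts the maximality of $Y$.
\end{proof}

\section{Main ingredients}

\subsection{Notation}
It suffices to prove Theorem~\ref{main} after a fixed finite extension of $k$. So we assume that all endomorphisms of $E$ are defined over $k$ and that $E$ has good reduction everywhere. We denote by $\cE$ its smooth model over $\mathcal O_k$, and we put $\kappa=[k:\Q]$.

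Heights and degrees refer to the divisor $(0)$ on $E$, and to the sum of its $N$ pull-backs on $E^N$. Passing to a very ample multiple only changes constants. For $\varphi=(a_1,\dots,a_N)\in R^N$ let $|\varphi|^2=\sum|a_i|^2$. The fibres of a non-zero $\varphi$ have degree $(N-1)!\,|\varphi|^2$, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\hh(\varphi(P))\le|\varphi|^2\,\hh(P).
\end{equation}
For a finite set $Z\subseteq E$ we write $\hh(Z)=\sum_{P\in Z}\hh(P)$. The number $\eta>0$ is assumed small, and we freely replace it by a constant multiple.

\subsection{Subgroups and lattices}
A submodule $\Lambda\subseteq R^N$ of rank $t$ is a lattice in its complex span. Let $\vol\Lambda$ be its covolume, and let $\vol_q\Lambda$ be its covolume for a hermitian form $q\ge|\cdot|^2$ on this span. By Minkowski's second theorem there are independent $\varphi_1,\dots,\varphi_t\in\Lambda$ such that
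\begin{equation}\label{mink}
1\le q(\varphi_1)\le\dots\le q(\varphi_t),\qquad q(\varphi_1)\cdots q(\varphi_t)\ll\vol_q\Lambda.
\end{equation}
Here one uses that the vectors realising the first $2i-1$ real successive minima include $i$ vectors independent over $\C$.

The following facts are well known.

\begin{lem}\label{lattice}
Let $B\subsetneq E^N$ be an abelian subvariety.
\begin{enumerate}
\item We have $\vol\Lambda(B)\ll\deg B$.
\item If $\dim B=1$, there is an isogeny $E\to B$ of degree $\ll1$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Write $E(\C)=\C/\Omega$, with $\Omega$ contained in the fraction field $L$ of $R$. Up to a constant, $\deg B$ is the covolume of the primitive sublattice $\Omega^N\cap\Lie B$ of $\Omega^N$. Up to another constant, this is the covolume of its annihilator in the dual lattice of $\Omega^N$, for the pairing $\mathrm{Re}\sum a_iz_i$. This dual lattice is commensurable with $R^N$, and the annihilator of $\Lie B$ in $R^N$ is $\Lambda(B)$.

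(2) The curve $B$ is the image of some $(a_1,\dots,a_N)\colon E\to E^N$. Let $f$ be the conductor of $R$. After scaling the $a_i$ by an element of $L^\times$, we may assume that $\sum a_i\mathcal O_L=f\mathfrak b$, where $\mathfrak b$ is an integral ideal of norm $\ll1$. Then $a_i\in R$ and $\sum a_iR\supseteq f^2\mathfrak b$. So the kernel is killed by a bounded positive integer.
\end{proof}

\subsection{The Zhang Estimate and the Arithmetic B\'ezout theorem}
Let $X,X'\subseteq E^N$ be irreducible. The essential minimum $\mu(X)$ is the infimum of the reals $x$ such that the points of height at most $x$ are dense in $X$. Zhang's inequality \cite{Zha} reads
\begin{equation}\label{zhang}
\mu(X)\le\frac{h(X)}{\deg X}\le(1+\dim X)\mu(X).
\end{equation}
The normalized height differs from the height of the Chow form by $O(\deg X)$, see \cite{PhI}. So the theorem of B\'ezout and its arithmetic version \cite{PhIII} give
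\begin{equation}\label{bezout}
\sum_Z\deg Z\ll\deg X\deg X',\qquad\sum_Z\|Z\|\ll\|X\|\deg X'+\|X'\|\deg X,
\end{equation}
where $Z$ runs over the components of $X\cap X'$. We use them in the following form.

\begin{lem}\label{cut}
Let $W\subseteq E^N$ be irreducible and let $1\le s\le t\le N$. For $1\le i\le t$ let $0\ne\varphi_i\in R^N$ and $P_i\in E$. Suppose that
\[|\varphi_i|^2\le b_i,\qquad\hh(P_i)\le\varepsilon b_i\]
for some reals $b_i$ and $\varepsilon\ge0$, and let $b$ be the product of the $s$ largest $b_i$. Then the components $X$ of $W\cap\bigcap_i\varphi_i^{-1}(P_i)$ of dimension $\dim W-s$ satisfy
\[\sum_X\deg X\ll b\deg W,\qquad\sum_X\|X\|\ll b\,(\|W\|+\varepsilon\deg W).\]
\end{lem}
\begin{proof}
Write $\varphi_i=(a_1,\dots,a_N)$ and choose $P'$ with $|\varphi_i|^2P'=P_i$. The divisor $\Delta_i=\varphi_i^{-1}(P_i)$ contains the point $(\bar a_1P',\dots,\bar a_NP')$, of height $\hh(P_i)/|\varphi_i|^2$. The translates of this point by the torsion of $\ker\varphi_i$ are dense in $\Delta_i$. By \eqref{zhang}, the components of $\Delta_i$ have total height $\ll\hh(P_i)\le\varepsilon b_i$. Their total degree is $\ll b_i$. So, by \eqref{bezout}, intersecting with $\Delta_i$ multiplies each of the quantities $\deg$ and $\|\cdot\|+\varepsilon\deg$, summed over components, by a factor $\ll b_i$.

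An irreducible subvariety of $W$ which strictly contains $X$ is not contained in all the $\Delta_i$. Hence $X$ is reached from $W$ in $s$ steps, each of which intersects with a new $\Delta_i$ and selects a component. Now sum over the at most $N!$ possible sequences of indices.
\end{proof}

\subsection{Congruent sets of points}
We recall N\'eron's local heights (\cite{Sil}, Chapter~VI). If $F\supseteq k$ is a number field and $0\ne P\in E(F)$, then
\[\hh(P)=\sum_v\frac{[F_v:\Q_v]}{[F:\Q]}\lambda_v(P).\]
At a finite place, $\lambda_v(P-Q)\ge0$ is the normalized intersection number of the sections $P$ and $Q$ of $\cE$. At an infinite place, $\lambda_v$ is the Green function of the complex torus. It has mean zero, it equals $-\log|z|+O(1)$ near $0$, and its Laplacian is a positive constant minus $2\pi$ times the Dirac mass at $0$.

For disjoint finite sets $Z,Z'\subseteq E$, let $\langle Z,Z'\rangle\ge0$ be the contribution of the finite places to $\sum_{P\in Z,\,Q\in Z'}\hh(P-Q)$. Suppose that $Z$ and $Z'$ are defined over $F$ as sets, and let $\mathcal Z,\mathcal Z'$ be their closures in $\cE\otimes\mathcal O_F$. These are flat over $\mathcal O_F$ and commute with extensions of $F$. So $[F:\Q]\langle Z,Z'\rangle$ is the logarithm of the cardinality of the ring of the finite scheme $\mathcal Z\cap\mathcal Z'$.

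We say that $Z$ and $Z'$ are \emph{congruent} modulo an ideal $\ga\subseteq\mathcal O_F$ if $\mathcal Z$ and $\mathcal Z'$ coincide over $\mathcal O_F/\ga$. In this case $\mathcal Z\cap\mathcal Z'$ contains a scheme which is flat of degree $\#Z$ over $\mathcal O_F/\ga$, and therefore
\begin{equation}\label{congr}
\frac{\langle Z,Z'\rangle}{\#Z}\ge\frac{\log\mathrm N\ga}{[F:\Q]}.
\end{equation}

\begin{lem}\label{energy}
There is a constant $c>0$, depending only on $E$, with the following property. If $Z_1,\dots,Z_e\subseteq E$ are disjoint sets of $D\ge1$ points each, and $w_1,\dots,w_e\ge0$, then
\[\sum_{i\ne j}w_iw_j\frac{\langle Z_i,Z_j\rangle}{D}\le2\Big(\sum_iw_i\Big)\Big(\sum_iw_i\hh(Z_i)\Big)+c\Big(\sum_iw_i^2\Big)\log(2eD).\]
\end{lem}
\begin{proof}
Give each $P\in Z_i$ the weight $w_P=w_i$. As $\hh$ is a non-negative quadratic form,
\[\sum_{P\ne Q}w_Pw_Q\,\hh(P-Q)\le2D\Big(\sum_iw_i\Big)\Big(\sum_iw_i\hh(Z_i)\Big).\]
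The finite places contribute at least $\sum_{i\ne j}w_iw_j\langle Z_i,Z_j\rangle$ to the left-hand side.

Let $v$ be infinite. Let $\chi$ be the uniform probability measure on the disc $|z|\le\rho=1/(eD)$, and put $g=\lambda_v*\chi*\chi$. The formula for the Laplacian shows that $\lambda_v$ has non-negative Fourier coefficients. The same is then true of the continuous function $g$, so $\sum_{P,Q}w_Pw_Q\,g(P-Q)\ge0$. The formula also shows that $\lambda_v$ minus a fixed multiple of $|z|^2$ is superharmonic on $\C$, so $g\le\lambda_v+O(\rho^2)$. Finally $g(0)\le\log(1/\rho)+O(1)$. Hence
\[\sum_{P\ne Q}w_Pw_Q\lambda_v(P-Q)\ge-g(0)\sum_Pw_P^2-O(\rho^2)\Big(\sum_Pw_P\Big)^2\ge-c\log(2eD)\sum_Pw_P^2.\]
Since $\sum_Pw_P^2=D\sum_iw_i^2$, the lemma follows on averaging over the infinite places.
\end{proof}

\subsection{Complex multiplication}\label{secCM}
Call a prime $p$ \emph{split} if it splits completely in $k$ and does not divide the conductor of $R$. By the prime ideal theorem, $[x,2x]$ contains $\gg x/\log x$ split primes for large $x$. For each split $p$ we fix a prime $\gp$ of $k$ above it.

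By Deuring's theorem (\cite{LangEF}, Chapter~13, \S4), the reduction $\tilde E/\mathbb F_p$ of $E$ at $\gp$ is ordinary, and its Frobenius endomorphism lifts to some $\pi\in R$ of degree $p$. The $p$ points of $E[\pi]$ lie in the formal group, which has height one over $\mathbb Z_p$. So the parameter of a non-zero point of $E[\pi]$ has valuation $v(p)/(p-1)$ at each place $v$ above $\gp$. Thus, in any number field $F\supseteq k(E[\pi])$,
\begin{equation}\label{kernel}
\gp\mathcal O_F=\ga^{p-1},\qquad\text{and every point of $E[\pi]$ is zero modulo $\ga$.}
\end{equation}

For a finite subgroup $T\subseteq E$, the extension $k(T)/k$ is abelian, and it is unramified at the primes not dividing $\#T$ (\cite{Sil}, Chapter~II). Lastly, for every number field $F\supseteq k$,
\begin{equation}\label{torsion}
\#E(F)_\tor\ll[F:\Q]\log(2[F:\Q]).
\end{equation}
This is proved in \cite{HS99} for curves with good reduction everywhere; see \cite{CP} for a sharper bound in the CM case.

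\subsection{A Bogomolov Estimate for divisors}

\begin{propo}\label{bogomolov}
Let $Y$ be an irreducible divisor in a torsion variety $B+\zeta$. If $Y$ is not a translate, then $\deg B\ll_\eta\|Y\|^{1+\eta}$.
\end{propo}
\begin{proof}
Translation by a torsion point preserves heights and degrees, so we assume $\zeta=0$. Put $m=\dim Y\ge1$. We shall slice $Y$ by parallel elliptic curves, and compare an upper and a lower bound for the heights of the slices.

\emph{Coordinates.} Up to the factor $(m+1)!$, the degree of $B$ is the sum of the degrees of its projections to $m+1$ of the coordinates. So one of these is an isogeny $\pr\colon B\to E^{m+1}$ of degree $\delta\gg\deg B$. Let $G_0,\dots,G_m\subseteq B$ be the preimages of the coordinate axes. By Lemma~\ref{lattice} there are isogenies $\iota_i$ of degree $\ll1$ from $E$ to the identity components $G_i^0$. Their sum is an isogeny $\psi\colon E\times E^m\to B$, and
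\[\pr\circ\,\psi=\mathrm{diag}(a_0,\dots,a_m),\qquad|a_i|^2\ll\delta,\qquad\deg\psi\ll\delta^{m+1}.\]
The $G_i^0$ generate $B$, so we may assume that $G_0^0$ does not stabilise $Y$. Let $\tau_1,\dots,\tau_\nu$ be torsion points representing the components of $G_0$. Since $G_0$ has degree $\delta$ over its axis,
\begin{equation}\label{delta}
\delta\le\nu|a_0|^2.
\end{equation}
The reduced divisors $X_j=\psi^{-1}(Y-\tau_j)\subseteq E\times E^m$ are translates of one another. Let $D$ be their degree over $E^m$. We have $D\ge1$, as $G_0^0$ does not stabilise $Y$. The coordinate projection $Y\to E^m$ has degree $\nu D/\deg\iota_0$, so $D\ll\deg Y$.

\emph{The prime.} The stabiliser $S=\bigcap_{y\in Y}(Y-y)$ has dimension at most $m-1$, because $Y$ is not a translate. By repeated use of B\'ezout's theorem it has $\ll(\deg Y)^{m+1}$ components. So the integer $[S:S^0]\deg\psi$ has $\ll\log(2\delta\deg Y)$ prime factors. For a large constant $C$ we can therefore choose a split prime $p$ not dividing it, with
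\[x\le p\le2x,\qquad x=C\log^2(2\delta\deg Y).\]
The group $\psi(E[\pi]^{m+1})$ has order $p^{m+1}$. Its intersection with $S$ lies in $S^0[\pi]$, which has order $p^{\dim S}\le p^{m-1}$. Hence there is a set $\Xi\subseteq E[\pi]^{m+1}$ of $p^2$ points $\xi$ for which the $Y-\psi(\xi)$ are distinct. Then, for each $j$, the divisor $\sum_{\xi\in\Xi}(X_j-\xi)$ is reduced.

\emph{The slices.} We choose a torsion point $t\in E^m$ such that, for every $j$,
\begin{itemize}
\item[(a)] the divisor $\sum_{\xi\in\Xi}(X_j-\xi)$ is finite and \'etale over a neighbourhood of $t$;
\item[(b)] at no place of $\Qb$ above $\gp$ does the reduction of $X_j$ contain that of $E\times\{t\}$.
\end{itemize}
To see that $t$ exists, note that (a) excludes a proper closed subset of $E^m$. The reductions of the $X_j$ are finitely many hypersurfaces, so (b) holds if all reductions of $t$ avoid a certain proper closed subset of $\tilde E^m$. Each of these two subsets contains only finitely many whole fibres of the first coordinate. Choose a prime $\ell_1>p$ such that none of these fibres lies over a point of order $\ell_1$. Replace each subset by the union of its slices over the points of order $\ell_1$, and repeat with the next coordinate. Reduction preserves orders prime to $p$, so any $t$ whose coordinates have orders $\ell_1,\dots,\ell_m$ will do.

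Put $f_\xi(u)=(u,t)+\xi$ and $Z_{j,\xi}=f_\xi^{-1}(X_j)\subseteq E$. By (a), for fixed $j$ these are $p^2$ disjoint sets of $D$ points.

\emph{Upper bound.} Fix $\xi$. As $j$ and $u\in Z_{j,\xi}$ vary, the point $y=\psi(f_\xi(u))+\tau_j$ runs $\deg\iota_0$ times through a finite fibre of the coordinate projection $Y\to E^m$. This fibre lies over a torsion point. One coordinate of $y$ is $a_0u$ plus a torsion point, so $\hh(y)\ge|a_0|^2\hh(u)$. Lemma~\ref{cut}, with $W=Y$, $b_i=1$ and $\varepsilon=0$, gives
\begin{equation}\label{upper}
|a_0|^2\sum_{j=1}^\nu\hh(Z_{j,\xi})\ll\|Y\|.
\end{equation}

\emph{Lower bound.} Fix $j$. Let $F\supseteq k(E[\pi],t)$ be a number field over which $X_j$ is defined, and let $\ga$ be as in \eqref{kernel}. The closure $\mathcal X$ of $X_j$ in the regular scheme $\cE^{m+1}\otimes\mathcal O_F$ is a Cartier divisor. The maps $f_\xi$ extend to the models, and modulo $\ga$ they all equal $u\mapsto(u,t)$. So the divisors $f_\xi^*\mathcal X$ coincide modulo $\ga$. By (b) they have no vertical component above $\gp$, and by (a) their generic fibres are the reduced sets $Z_{j,\xi}$. These sets are therefore congruent modulo $\ga$, and \eqref{congr} gives
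\[\frac{\langle Z_{j,\xi},Z_{j,\xi'}\rangle}{D}\ge\frac{\log p}{\kappa(p-1)}\qquad(\xi\ne\xi').\]
We apply Lemma~\ref{energy} with all weights equal to $1$ and divide by $p^2$. This yields
\[\frac{(p+1)\log p}{\kappa}\le2\sum_{\xi\in\Xi}\hh(Z_{j,\xi})+c\log(2p^2D).\]
As $D\ll\deg Y$, we obtain $\sum_\xi\hh(Z_{j,\xi})\ge1$ if $C$ is large enough.

Now sum this inequality over $j$, and sum \eqref{upper} over $\xi$. With \eqref{delta} we get
\[\delta\le\nu|a_0|^2\ll p^2\|Y\|\ll\|Y\|\log^4(2\delta\deg Y).\]
Hence $\deg B\ll\delta\ll_\eta\|Y\|^{1+\eta}$.
\end{proof}

\subsection{A Lehmer Estimate for points}

\begin{propo}\label{lehmer}
Let $F\supseteq k$ be a number field of degree $n$ over $\Q$, and let $P\in E(F)$ have infinite order. Then $\#E(F)_\tor\ll_\eta n^{1+\eta}\,\hh(P)$.
\end{propo}
\begin{proof}
Put $T=E(F)_\tor$ and $K=k(T)$. Let $Z_0$ be the set of conjugates of $P$ over $K$, and let $D=\#Z_0$. We have $D[K:\Q]\le n$, so \eqref{torsion} for $K$ gives $D\cdot\#T\ll n\log(2n)$. It is therefore enough to prove that $D\hh(P)\gg_\eta n^{-\eta}$.

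At most $\log_2D$ split primes have the property $K(\pi P)\ne K(P)$. Indeed, let $\beta\in R$ have degree prime to $p$. If $K(\pi\beta P)=K(\beta P)$, then both $\beta P$ and $\pi P$ are rational over $K(\pi P)$, and hence so is $P$. Thus, when the $\pi$ with this property are applied to $P$ one after another, the degree over $K$ is at least halved at each step.

Let $w=\lceil c\kappa/\eta\rceil$ and $x=Cn^\eta$, with $C$ large in terms of $E$ and $\eta$. We discard the primes just considered and those dividing $\#T$, which are $\ll\log(2n)$ in all. Among the remaining split primes in $[x,2x]$ we choose $w^2$ distinct ones $p_i$, with associated $\gp_i$ and $\pi_i$. Let $\sigma_i$ be the Frobenius automorphism of the abelian extension $K/k$ at the unramified prime $\gp_i$, and put
\[Z_i=\pi_i(\sigma_i^{-1}Z_0)\qquad(1\le i\le w^2).\]
The set $Z_i$ is defined over $K$, and it has $D$ points because $K(\pi_iP)=K(P)$. These points have height $p_i\hh(P)$, so $Z_0,\dots,Z_{w^2}$ are disjoint.

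Given a place of $\Qb$ above $\gp_i$, extend $\sigma_i$ to a Frobenius element at that place. Then $\pi_iQ$ and $\sigma_iQ$ have the same reduction for every point $Q$. So $Z_i$ and $Z_0$ reduce to the same divisor at each prime of $K$ above $\gp_i$. As $\gp_i\mathcal O_K$ is a product of distinct primes, they are congruent modulo $\gp_i\mathcal O_K$. By \eqref{congr}, $\langle Z_0,Z_i\rangle/D\ge(\log x)/\kappa$.

We apply Lemma~\ref{energy} with weight $w$ on $Z_0$ and weight $1$ on the other sets, and divide by $2w^2$. This yields
\[\frac{w\log x}{\kappa}\le2(w+1)^2x\,D\hh(P)+c\log\big(2(w^2+1)n\big).\]
The left-hand side is at least $c\log n+(w/\kappa)\log C$. For $C$ large it exceeds the last term by at least $1$, and so $D\hh(P)\gg_\eta1/x\gg_\eta n^{-\eta}$.
\end{proof}

\section{Torsion anomalous varieties which are not translates}\label{secnontrans}

From now on $Y$ is a maximal $V$-torsion anomalous variety of relative codimension one, and $B$, $r$, $s$, $\theta$ are as in Section~\ref{secprelim}.

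\begin{proof}[Proof of Theorem~\ref{main}, part (1)]
Apply \eqref{mink} to $\Lambda_\tor(Y)=\Lambda(B)$ and the form $|\cdot|^2$. By Lemma~\ref{lattice} and Proposition~\ref{bogomolov}, the first $s$ of the $r$ vectors satisfy
\[|\varphi_1|^2\cdots|\varphi_s|^2\ll(\deg B)^\theta\ll_\eta\|Y\|^{\theta+\eta}.\]
By Lemma~\ref{component} they cut out $Y$ as a component in $V$. So Lemma~\ref{cut}, with $\varepsilon=0$, gives
\[\|Y\|\ll_\eta\|V\|\,\|Y\|^{\theta+\eta},\qquad\deg Y\ll_\eta\deg V\,\|Y\|^{\theta+\eta}.\]
In view of \eqref{theta}, the first inequality yields $\|Y\|\ll_\eta\|V\|^{1+\alpha+\eta}$. The second then yields $\deg Y\ll_\eta\deg V\,\|V\|^{\alpha+\eta}$.
\end{proof}

\section{Torsion anomalous points and translates}\label{sectrans}

Let $Y$ be a translate of any dimension. Then $\Lambda(Y)$ has rank $r+1$, and $\vol\Lambda(Y)\ll\deg Y$ by Lemma~\ref{lattice}. In the complex span of $\Lambda(Y)$, the orthogonal complement of $\Lambda_\tor(Y)$ is a line. Let $\varphi\mapsto\varphi'$ be the orthogonal projection onto this line.

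The function $\varphi\mapsto\hh(\varphi(Y))$ on $\Lambda(Y)$ extends to a non-negative hermitian form, which is not zero and which vanishes on $\Lambda_\tor(Y)$. Hence there is a $\gamma>0$ such that
\[\hh(\varphi(Y))=\gamma|\varphi'|^2.\]
By \eqref{CS}, every point of $Y$ has height at least $\gamma$. So $\gamma\le\mu(Y)$, and \eqref{zhang} gives
\begin{equation}\label{gamma}
\gamma\vol\Lambda(Y)\ll h(Y).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}, part (2)]
Put
\[\varepsilon=\frac{\|V\|}{\deg V},\qquad q(\varphi)=|\varphi|^2+\frac{\hh(\varphi(Y))}{\varepsilon},\qquad M=\deg Y+\frac{h(Y)}{\varepsilon}.\]
By \eqref{gamma} we have $\vol_q\Lambda(Y)=(1+\gamma/\varepsilon)\vol\Lambda(Y)\ll M$. Take $\varphi_1,\dots,\varphi_{r+1}$ as in \eqref{mink}, and let $b_i=q(\varphi_i)$. The product of the $s$ largest among $b_1,\dots,b_{s+1}$ is
\[b_2\cdots b_{s+1}\le(b_2\cdots b_{r+1})^{s/r}\ll M^\theta.\]
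Since $\Lambda_\tor(Y)$ has corank one in $\Lambda(Y)$, Lemma~\ref{component} applies to $\varphi_1,\dots,\varphi_{s+1}$. Then Lemma~\ref{cut} gives
\[\deg Y\ll M^\theta\deg V,\qquad h(Y)\ll M^\theta(\|V\|+\varepsilon\deg V)=2\varepsilon M^\theta\deg V.\]
Thus $M\ll M^\theta\deg V$, that is, $M\ll(\deg V)^{1+\alpha}$. As $\varepsilon\ge1$, we have $\deg Y\le M$ and $\|Y\|\le\varepsilon M$, and both bounds follow.
\end{proof}

\section{Fields of definition and finiteness}\label{secfields}

\begin{proof}[Proof of Theorem~\ref{main}, part (3) and finiteness]
Put $F=k(Y)$ and $n=[F:\Q]$. The map $\varphi\mapsto\varphi(Y)$ embeds $\Lambda(Y)/\Lambda_0(Y)$ in $E(F)$. In particular
\[\vol\Lambda_0(Y)\le\#E(F)_\tor\cdot\vol\Lambda_\tor(Y).\]
We claim that
\begin{equation}\label{relations}
\vol\Lambda_0(Y)\ll_\eta(n\|Y\|)^{1+\eta}.
\end{equation}
If $Y$ is not a translate, this follows from \eqref{torsion}, Lemma~\ref{lattice} and Proposition~\ref{bogomolov}. If $Y$ is a translate, the projections $\varphi'$ of Section~\ref{sectrans} form a plane lattice of covolume $\vol\Lambda(Y)/\vol\Lambda_\tor(Y)$. By Minkowski's first theorem and \eqref{gamma}, some $\varphi\in\Lambda(Y)$ satisfies
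\[0<\hh(\varphi(Y))\ll\frac{h(Y)}{\vol\Lambda_\tor(Y)}.\]
Proposition~\ref{lehmer}, applied to the point $\varphi(Y)\in E(F)$, now gives \eqref{relations}.

Apply \eqref{mink} to $\Lambda_0(Y)$, which has rank $r$, and to the form $|\cdot|^2$. By Lemma~\ref{component}, $Y$ is a component of $V\cap\ker\varphi_1\cap\dots\cap\ker\varphi_s$. So are its conjugates over $k(V)$, and there are at least $[F:k]/[k(V):k]$ of them. Lemma~\ref{cut} and \eqref{relations} give
\[\frac{n}{[k(V):k]}\ll\deg V\,(\vol\Lambda_0(Y))^\theta\ll_\eta\deg V\,(n\|Y\|)^{\theta+\eta}.\]
By \eqref{theta} we deduce
\[n\ll_\eta([k(V):k]\deg V)^{1+\alpha+\eta}\,\|Y\|^{\alpha+\eta}.\]
Parts (1) and (2) show that $\|Y\|\ll_\eta\|V\|^{1+\alpha+\eta}$ in all cases, and part (3) follows.

The degree of $Y$, its height and the degree of its field of definition are now bounded in terms of $V$ and $E^N$. By Northcott's theorem, only finitely many Chow forms can occur, and hence only finitely many $Y$.
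\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} F. Amoroso and S. David, \emph{Minoration de la hauteur normalis\'ee dans un tore}, J. Inst. Math. Jussieu \textbf{2} (2003), 335--381.

\bibitem{AZ} F. Amoroso and U. Zannier, \emph{A relative Dobrowolski lower bound over abelian extensions}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{29} (2000), 711--727.

\bibitem{BMZ99} E. Bombieri, D. Masser and U. Zannier, \emph{Intersecting a curve with algebraic subgroups of multiplicative groups}, Int. Math. Res. Not. (1999), no.~20, 1119--1140.

\bibitem{BMZ07} E. Bombieri, D. Masser and U. Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), no.~19.

\bibitem{Car} M. Carrizosa, \emph{Petits points et multiplication complexe}, Int. Math. Res. Not. (2009), no.~16, 3016--3097.

\bibitem{CVVsharp} S. Checcoli, F. Veneziano and E. Viada, \emph{A sharp Bogomolov-type bound}, New York J. Math. \textbf{18} (2012); arXiv:1605.05198.

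\bibitem{CVV} S. Checcoli, F. Veneziano and E. Viada, \emph{On torsion anomalous intersections}, Rend. Lincei Mat. Appl. \textbf{25} (2014), 1--36; arXiv:1204.1435.

\bibitem{CVVexpl} S. Checcoli, F. Veneziano and E. Viada, \emph{On the explicit Torsion Anomalous Conjecture}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1605.04801.

\bibitem{CV} S. Checcoli and E. Viada, \emph{On the Torsion Anomalous Conjecture in CM abelian varieties}, Pacific J. Math. \textbf{271} (2014); arXiv:1605.04081.

\bibitem{CP} P. L. Clark and P. Pollack, \emph{The truth about torsion in the CM case}, C. R. Math. Acad. Sci. Paris \textbf{353} (2015), 683--688.

\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. \textbf{34} (1979), 391--401.

\bibitem{Gal} A. Galateau, \emph{Une minoration du minimum essentiel sur les vari\'et\'es ab\'eliennes}, Comment. Math. Helv. \textbf{85} (2010), 775--812.

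\bibitem{Hab} P. Habegger, \emph{Intersecting subvarieties of $\mathbf G_m^n$ with algebraic subgroups}, Math. Ann. \textbf{342} (2008), 449--466.

\bibitem{HS90} M. Hindry and J. H. Silverman, \emph{On Lehmer's conjecture for elliptic curves}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Birkh\"auser, 1990, 103--116.

\bibitem{HS99} M. Hindry and J. H. Silverman, \emph{Sur le nombre de points de torsion rationnels sur une courbe elliptique}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 97--100.

\bibitem{HV} P. Hubschmid and E. Viada, \emph{The elliptic torsion anomalous conjecture in codimension $2$}, arXiv:1604.05741.

\bibitem{LangEF} S. Lang, \emph{Elliptic functions}, second ed., Springer, 1987.

\bibitem{LangAr} S. Lang, \emph{Introduction to Arakelov theory}, Springer, 1988.

\bibitem{Lau} M. Laurent, \emph{Minoration de la hauteur de N\'eron-Tate}, S\'eminaire de Th\'eorie des Nombres, Paris 1981--1982, Birkh\"auser, 1983.

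\bibitem{OAI} OpenAI, \emph{The abelian Zilber--Pink conjecture}, preprint, September 2026.

\bibitem{OAI2} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, December 2026.

\bibitem{PhI} P. Philippon, \emph{Sur des hauteurs alternatives. I}, Math. Ann. \textbf{289} (1991), 255--283.

\bibitem{PhIII} P. Philippon, \emph{Sur des hauteurs alternatives. III}, J. Math. Pures Appl. (9) \textbf{74} (1995), 345--365.

\bibitem{Rat} N. Ratazzi, \emph{Th\'eor\`eme de Dobrowolski-Laurent pour les extensions ab\'eliennes sur une courbe elliptique \`a multiplication complexe}, Int. Math. Res. Not. (2004), no.~58; arXiv:math/0402224.

\bibitem{Sil} J. H. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}, Springer, 1994.

\bibitem{Via} E. Viada, \emph{The intersection of a curve with algebraic subgroups in a product of elliptic curves}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003), 47--75.

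\bibitem{Win} B. Winckler, \emph{Probl\`eme de Lehmer sur les courbes elliptiques \`a multiplications complexes}, Acta Arith. \textbf{182} (2018).

\bibitem{Zha} S. Zhang, \emph{Small points and adelic metrics}, J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
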